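\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oF}{\overline{F}}
\newcommand{\uF}{\underline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

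\title{Generalized BSDE with Two Reflecting Barriers:\\ the Exact Condition on the Growth of the Driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Essaky and Hassani proved that a generalized BSDE with two reflecting barriers has a maximal solution, with no integrability of the data, when the driver has stochastic quadratic growth. We characterize all the continuous bounds on the driver, random and time dependent, which guarantee maximal and minimal solutions for all data. The bound must be almost surely integrable along each continuous semimartingale, and its sub- and supersolutions must be closed under monotone limits within the class of continuous semimartingales. No quantitative estimate is assumed. The first condition alone is necessary and sufficient for autonomous drivers, for drivers independent of $y$, and for drivers with countably many singular times. An example shows that it is not sufficient in general. The proof replaces the exponential change by a random convex change built from the driver.
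\end{abstract}

\noindent\textbf{Key words:} Reflected backward stochastic differential equation; growth condition; maximal solution; uniform boundedness; Bellman function.

\medskip
\noindent\textbf{AMS Classification:} 60H10, 60H20.

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) began with the Lipschitz case of Pardoux and Peng \cite{PP}. Kobylanski \cite{Kob} treated scalar equations of quadratic growth, and Cvitani\'c and Karatzas \cite{CK} introduced two reflecting barriers. We consider the generalized reflected equation (GRBSDE)
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
(i)& \displaystyle Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s)dA_s+\int_t^T d(R+K^+-K^-)_s-\int_t^T Z_sdB_s,\\[2mm]
(ii)& L_t\le Y_t\le U_t,\quad t\le T,\\[1mm]
(iii)& \displaystyle\int_0^T(Y_t-L_t)dK^+_t=\int_0^T(U_t-Y_t)dK^-_t=0,\qquad dK^+\perp dK^- .
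\end{array}\right.
\end{equation}
Here $A,K^+,K^-$ are continuous and nondecreasing, and $R$ is continuous with finite variation. The earlier existence results closest to ours are the following.

\begin{itemize}
\item The data are square integrable, $f$ is Lipschitz or of linear growth, and the barriers satisfy Mokobodzki's condition or are completely separated (\cite{CK}, Hamad\`ene and Hassani \cite{HH}).
\item The data have no integrability, a continuous semimartingale lies between the barriers, and
\begin{equation}\label{sq}
|f(t,y,z)|\le\eta_t+C_t|z|^2,\qquad |g(t,y)|\le1,\qquad y\in[L_t,U_t],
\end{equation}
where $\eta$ has integrable paths and $C$ has continuous paths. This is the main theorem of Essaky and Hassani \cite{EH}.
\item The barriers are right continuous with left limits (rcll) \cite{EHO}, or predictable \cite{EHR}. Both extensions keep the bound \eqref{sq} on $f$, with $C$ rcll.
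\item There is no reflection, and the driver is exactly $\psi(y)|z|^2$ with $\psi$ locally integrable, or its quadratic part is dominated by such a term with $\psi$ locally bounded (Bahlali, Eddahbi and Ouknine \cite{BEO}, Bahlali \cite{Bah}).
\end{itemize}
Some restriction on growth is needed: Delbaen, Hu and Bao \cite{DHB} showed that convex superquadratic equations may have no bounded solution.

Our purpose is to determine exactly which bounds can replace \eqref{sq}. Write $F=(f,g)$. For a continuous semimartingale $X$ with Brownian integrand $Z^X$, put
\begin{equation}\label{FX}
F_t(X)=\int_0^t f(s,X_s,Z^X_s)ds+\int_0^t g(s,X_s)dA_s .
\end{equation}
Let $\uF\le0\le\oF$ be two drivers. We prove (Theorem \ref{iff}) that \emph{\eqref{eq} has a maximal and a minimal solution for every $F$ between $\uF$ and $\oF$, every $R$ and $\xi$, and every pair of continuous barriers enclosing a continuous semimartingale, if and only if the following two conditions hold.}

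\medskip
\noindent\textbf{(C.1)} For each continuous semimartingale $X$, $\oF_T(X)$ and $\uF_T(X)$ are a.s.\ finite.

\medskip
\noindent\textbf{(C.2)} Let $X^n,X$ be continuous semimartingales and $R$ a continuous adapted process of finite variation. If $X^n\uparrow X$ and each $X^n+\oF(X^n)+R$ is a local submartingale, so is $X+\oF(X)+R$. If $X^n\downarrow X$ and each $X^n+\uF(X^n)+R$ is a local supermartingale, so is $X+\uF(X)+R$.

\medskip
Condition (C.1) says only that the integrals in the equation make sense. The main point of the paper is that it already gives the a priori estimates, the continuity of monotone limits and the strong convergence of $Z$. One might hope to dispense with (C.2) altogether, but this is impossible (Proposition \ref{counter}). However, (C.2) is automatic when there are only countably many singular times (Theorem \ref{reg}). This recovers the theorem of \cite{EH} and allows quadratic coefficients which explode in time. It also gives explicit criteria for solvability with all data when $g=0$ (Corollaries \ref{auto} and \ref{yfree}):
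\begin{itemize}
\item for $f=f(y,z)$, the exact condition is that $y\mapsto\sup_z|f(y,z)|/(1+|z|^2)$ be locally integrable, which permits exponential growth in $z$ at a dense set of values of $y$;
\item for $f=f(t,\omega,z)$, the exact condition is \eqref{sq} with $C$ pathwise bounded.
\end{itemize}

The proof has three stages. A Baire category argument turns (C.1) into a bound which is uniform over bounded martingales. A control problem for these martingales then gives a random convex function $\phi_t$, and the change of variable $\Psi_t$ with $\Psi_t'$ proportional to $e^{2\phi_t'}$ replaces the exponential change of \cite{Kob,EH}. Finally, the solution is obtained by Perron's method.

Several ideas come from elsewhere. The first stage is in the spirit of Krasnosel'skii's theorem that a superposition operator between Lebesgue spaces is automatically bounded \cite{Kra}. The second uses Burkholder's method of special functions \cite{Bur} and an analogue of Kiselman's minimum principle \cite{Kis}; see \cite{XZ} for Lyapunov functions in quadratic BSDEs. Sub- and supersolutions are used as barriers in \cite{EH2,BEO,Bah}, and minimal supersolutions are built as infima in \cite{DHK}. The occupation formula is applied to $\psi(y)|z|^2$ in \cite{BEO}.

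Section 2 contains the assumptions and the convex change. Section 3 proves existence and the characterization, and Section 4 gives the explicit conditions. The appendices contain a comparison lemma and the counterexample.

\section{Problem formulation, assumptions and convex transformation}

\subsection{Assumptions and remarks}

Let $B$ be a $d$-dimensional Brownian motion and $(\F_t)_{t\le T}$ its augmented filtration. Stopping times take values in $[0,T]$. We use the following notation.
\begin{itemize}
\item $\cK$ is the set of continuous adapted nondecreasing processes starting from $0$, and $A\in\cK$ is fixed. For $V\in\cK-\cK$, $|V|$ is the total variation process.
\item $\cS$ is the set of continuous semimartingales $X=X_0+V^X+\int Z^XdB$, where $V^X\in\cK-\cK$ and $\int_0^T|Z^X_t|^2dt<\infty$ a.s. The local time of $X$ at level $y$ is $\ell^y(X)$.
\item $\cM_b$ is the set of martingales with values in $[-b,b]$.
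\item A \emph{driver} is a pair $F=(f,g)$ of real functions $f(t,\omega,y,z)$ and $g(t,\omega,y)$, progressively measurable in $(t,\omega)$ and continuous in $(y,z)\in\R\times\R^d$. Inequalities and operations on drivers are componentwise, and $F(X)$ is defined by \eqref{FX}.
\item \emph{Barriers} are continuous adapted processes $L,U$ such that $\cS(L,U)=\{X\in\cS:L\le X\le U\}$ is not empty. We always take $R\in\cK-\cK$ and an $\F_T$-measurable $\xi$ with $L_T\le\xi\le U_T$.
\end{itemize}
In this filtration local martingales are continuous, and every stopping time $\sigma$ is predictable with $\F_{\sigma-}=\F_\sigma$. Also, a.s., a local martingale is constant on every interval on which it has finite variation. Hence, on an interval where two semimartingales coincide, their martingale parts have the same increments, and so do their finite variation parts.

\begin{definition}
A \emph{solution} of \eqref{eq} is a quadruple with $Y\in\cS$, $Z=Z^Y$ and $K^\pm\in\cK$ which satisfies \eqref{eq}, the integrals in $F_T(Y)$ being a.s.\ absolutely convergent. It is \emph{maximal} (\emph{minimal}) if $Y$ lies above (below) the first component of every solution.

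For $X\in\cS(L,U)$ with $F_T(X)$ absolutely convergent, put $D^{F,R}(X)=V^X+F(X)+R$. We call $X$ an \emph{$(F,R)$-subsolution} if $1_{\{X>L\}}dD^{F,R}(X)\ge0$, and an \emph{$(F,R)$-supersolution} if $1_{\{X<U\}}dD^{F,R}(X)\le0$. We omit $R$ when it is fixed.
\end{definition}

Taking for $K^--K^+$ the Jordan decomposition of $D^{F,R}(Y)$, we see that $Y$ is the first component of a solution exactly when $Y_T=\xi$ and $Y$ is both a subsolution and a supersolution. We then call $Y$ itself a solution. The only BSDE result we use is the following special case of \cite[Theorem 3.2]{EH}, after rescaling $A$.

\begin{theorem}[Essaky and Hassani]\label{base}
If $f$ and $g$ are bounded, then \eqref{eq} has a solution.
\end{theorem}

Fix barriers $L,U$ and drivers $\uF=(\underline f,\underline g)\le0\le\oF=(\overline f,\overline g)$, and set $I=\oF-\uF$. The versions of (C.1) and (C.2) for these barriers are as follows.

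\medskip
\noindent\textbf{(H.1)} For every $X\in\cS$, $\displaystyle\int_0^T1_{\{L_t\le X_t\le U_t\}}dI_t(X)<\infty$ a.s.

\medskip
\noindent\textbf{(H.2)} For every $R\in\cK-\cK$:
\begin{itemize}
\item[(a)] if a sequence of $(\oF,R)$-subsolutions increases to some $X\in\cS$, then $X$ is an $(\oF,R)$-subsolution;
\item[(b)] if a sequence of $(\uF,R)$-supersolutions decreases to some $X\in\cS$, then $X$ is an $(\uF,R)$-supersolution.
\end{itemize}

\begin{remark}\label{sym}
Replace $(X,L,U,R,\xi)$ by $(-X,-U,-L,-R,-\xi)$ and each driver $F(t,y,z)$ by $-F(t,-y,-z)$. This exchanges sub- and supersolutions, as well as the upper and lower bounds, and preserves (H.1) and (H.2). We refer to it as \emph{symmetry}. Note also that (H.1) and (H.2)(a) remain true when the upper barrier is lowered.
\end{remark}

In the rest of Section 2 we assume only (H.1), and we write, for $X\in\cS$,
\[
J_t(X)=\int_0^t1_{\{L<X<U\}}dI(X),\qquad \widetilde J_t(X)=\int_0^t1_{\{L<X\le U\}}dI(X).
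\]

\subsection{Uniform boundedness along martingales}

\begin{lemma}\label{baire}
For every $b>0$, the family $\{J_T(X):X\in\cM_b\}$ is bounded in probability.
\end{lemma}

\begin{proof}
Suppose that for some $\eps>0$ we have $\sup_{X\in\cM_b}P(J_T(X)>N)>3\eps$ for all $N$.

\emph{Step 1: large increments on short intervals.} For each $k\ge1$ we construct $X^k\in\cM_b$ and stopping times $\sigma_k\le\sigma_k'$ such that $t+\br{X^k}_t$ increases by at most $1/k$ on $[\sigma_k,\sigma_k']$ and
\begin{equation}\label{hump}
P(\sigma_k<T)\ge2\eps,\qquad P\big(\sigma_k<T,\ J_{\sigma_k'}(X^k)-J_{\sigma_k}(X^k)\le k\big)\le2^{-k}.
\end{equation}
Choose an integer $m\ge k(T+b^2)/\eps$, put $q=m2^k$, and take $X^k$ with $P(J_T(X^k)>mqk)>3\eps$. Let
\[
\theta_i=\inf\{t:t+\br{X^k}_t\ge i/k\}\wedge T,\qquad \Delta_i=J_{\theta_{i+1}}(X^k)-J_{\theta_i}(X^k).
\]
Since $\E\br{X^k}_T\le b^2$, we have $P(\theta_m<T)\le\eps$, and so $P(\max_{i<m}\Delta_i>qk)\ge2\eps$. By the pigeonhole principle, some $j\in\{0,\dots,q-1\}$ satisfies
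\[
\sum_{i<m}P\big(jk<\Delta_i\le(j+1)k\big)\le m/q=2^{-k}.
\]
Let $\sigma_k$ be the infimum of the $t$ such that, for some $i<m$, $t\in[\theta_i,\theta_{i+1})$ and $J_t(X^k)-J_{\theta_i}(X^k)>jk$. Let $\sigma_k'$ be the first $\theta_l$ strictly after $\sigma_k$. Both are set equal to $T$ if there is no such $t$. Then $\{\sigma_k<T\}=\{\max_{i<m}\Delta_i>jk\}$. On this event the increment in \eqref{hump} is $\Delta_i-jk$, where $i$ is the first index with $\Delta_i>jk$. This proves \eqref{hump}.

\emph{Step 2: an accumulation point.} The event $\Omega_0=\limsup_k\{\sigma_k<T\}$ has probability at least $2\eps$, and $\rho=\liminf_k\sigma_k$ is a stopping time. Put $\rho_\delta=(\rho+\delta)\wedge T$ and
\[
\chi=\lim_{\delta\downarrow0}\limsup_k\Big(X^k_{\sigma_k}1_{\{\sigma_k<\rho_\delta\}}-b1_{\{\sigma_k\ge\rho_\delta\}}\Big).
\]
The limit in $\delta$ is monotone, and $\chi$ is $\F_\rho$-measurable by right continuity of the filtration. On $\Omega_0$, for each $\delta$, infinitely many $k$ satisfy $\sigma_k<\rho_\delta$. Hence on $\Omega_0$ there is a subsequence, depending on $\omega$, along which $\sigma_k<T$ and $(\sigma_k,X^k_{\sigma_k})\to(\rho,\chi)$.

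\emph{Step 3: Baire's theorem.} The space $\cS$ is complete for the distance associated with
\[
\|X\|=\E\big[1\wedge(|X_0|+|V^X|_T+\br X_T^{1/2})\big].
\]
The set $\cS_0=\{X\in\cS:X_\rho=\chi\}$ is closed and contains $\E[\chi|\F_\cdot]$. A convergent sequence in $\cS$ has a subsequence converging uniformly a.s., with integrands converging a.e. So, by Fatou's lemma, the sets $\mathcal G_N=\{X\in\cS_0:P(J_T(X)>N)\le\eps\}$ are closed. They cover $\cS_0$ by (H.1). Therefore some $\mathcal G_N$ contains a neighbourhood in $\cS_0$ of a point $X^0$.

Fix $n$, and call $k$ \emph{eligible} on the $\F_{\sigma_k}$-event $\{\sigma_k<T,\ |X^k_{\sigma_k}-X^0_{\sigma_k}|\le1/n\}$. By Step 2, infinitely many $k$ are eligible on $\Omega_0$. Choose $n'$ so that $[n,n']$ contains an eligible index with probability at least $2\eps-1/n$. Let $\kappa$ be the eligible index in $[n,n']$ with the smallest $\sigma_k$, the least one in case of ties. Put $\sigma=\sigma_\kappa$, $\sigma'=\sigma'_\kappa$ and $\Delta=X^\kappa_\sigma-X^0_\sigma$. If there is no eligible index, put $\sigma=\sigma'=T$ and $\Delta=0$. Then $\sigma,\sigma'$ are stopping times and $\kappa,\Delta$ are $\F_\sigma$-measurable. Define
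\[
W^n_t=\E[\Delta|\F_t]+\int_0^t1_{(\sigma,\sigma']}\,d(X^\kappa-X^0).
\]
We have $\|W^n\|\to0$, because $|\Delta|$, $\sigma'-\sigma$ and the increment of $\br{X^\kappa}$ on $[\sigma,\sigma']$ are at most $1/n$. Since $X^0+W^n=X^\kappa$ on $[\sigma,\sigma']$, \eqref{hump} gives
\begin{equation}\label{big}
P\big(J_T(X^0+W^n)>n\big)\ge2\eps-1/n-2^{1-n}.
\end{equation}

\emph{Step 4: return to $\cS_0$.} Let $G_t=\E[\rho|\F_t]-\rho\wedge t+(t-\rho)^+$. This process is a nonnegative supermartingale up to $\rho$ and equals $t-\rho$ afterwards. At its first zero $\pi\le\rho$ we have $\E[\rho-\pi|\F_\pi]=0$, so $G$ vanishes only at $\rho$. The process $\vartheta^j=1\wedge jG$ takes values in $[0,1]$, is a supermartingale up to $\rho$ and is nondecreasing afterwards. Thus $\E[|V^{\vartheta^j}|_T+\br{\vartheta^j}_T]$ is bounded in $j$, and integration by parts gives $\sup_j\|\vartheta^jW^n\|\to0$.

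As $X^0+\vartheta^jW^n\in\cS_0$, these processes belong to $\mathcal G_N$ for all $j$ when $n$ is large. Outside any neighbourhood of $\rho$ they coincide with $X^0+W^n$ for large $j$, so
\[
\liminf_jJ_T(X^0+\vartheta^jW^n)\ge J_T(X^0+W^n).
\]
Hence $P(J_T(X^0+W^n)>N)\le\eps$ for large $n$, which contradicts \eqref{big}.
\end{proof}

\begin{lemma}\label{bmo}
For all $b,\eps>0$ there are a stopping time $\tau$ with $P(\tau<T)\le\eps$ and a constant $M$ such that, for every $X\in\cM_b$ and every stopping time $\sigma$,
\[
\E[J_\tau(X)-J_{\sigma\wedge\tau}(X)\,|\,\F_\sigma]\le M .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{baire} there is $N$ with $\E[1-e^{-J_T(X)/N}]\le\eps/2$ for all $X\in\cM_b$. The process
\[
G^X_t=\E\big[1-e^{-(J_T(X)-J_t(X))/N}\,\big|\,\F_t\big]=1-e^{J_t(X)/N}\,\E[e^{-J_T(X)/N}|\F_t]
\]
is continuous. Let $\tau^X=\inf\{t:G^X_t\ge1/2\}\wedge T$. Then $P(\tau^X<T)\le2\E G^X_{\tau^X}\le\eps$.

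The family $(\tau^X)$ is directed downwards. Indeed, given $X,X'$, let $\pi=\tau^X\wedge\tau^{X'}$ and $\Gamma=\{\tau^X\le\tau^{X'}\}\in\F_\pi$. The martingale $X''$ with terminal value $1_\Gamma X_T+1_{\Gamma^c}X'_T$ equals $1_\Gamma X+1_{\Gamma^c}X'$ on $[\pi,T]$, so $\tau^{X''}\le\pi$. The essential infimum $\tau$ of the family is thus the limit of a decreasing sequence in it, and $P(\tau<T)\le\eps$.

For any stopping time $\sigma$, on $\{\sigma<\tau\}$ we have $G^X_\sigma<1/2$ and therefore
\[
P\big(J_T(X)-J_\sigma(X)\ge2N\,|\,\F_\sigma\big)\le\frac1{2(1-e^{-2})}\le\frac23 .
\]
Let $\sigma_i=\inf\{t\ge\sigma:J_t(X)-J_\sigma(X)\ge2Ni\}\wedge T$. By induction, $P(\sigma_i<\tau|\F_\sigma)\le(2/3)^i$. Summing over $i\ge0$ gives the result with $M=6N$.
\end{proof}

\subsection{Convex change for the GRBSDE}

Fix an integer $r\ge1$ and $\eps>0$. Take $\tau$ and $M$ from Lemma \ref{bmo} with $b=r+3$, and write $J^\tau_t=J_{t\wedge\tau}$. A \emph{convex field} on a compact interval is a bounded adapted process with values in the continuous convex functions on that interval, rcll for the uniform norm. The symbol $\partial$ denotes the left derivative in the space variable.

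\begin{lemma}\label{bellman}
There is a convex field $\phi$ on $[-r-2,r+2]$, $M$-Lipschitz in space, such that $\phi_t(X_t)-J^\tau_t(X)$ is a submartingale for every $X\in\cM_{r+2}$.
\end{lemma}

\begin{proof}
For $\F_t$-measurable $\chi$ with $|\chi|\le b$, set
\[
u_t(\chi)=\esssup\big\{\E[J^\tau_T(X)-J^\tau_t(X)|\F_t]:X\in\cM_b,\ X_t=\chi\big\}\in[0,M].
\]
Pasting terminal values along events of $\F_t$ shows that this family is directed upwards, and that $u_t(\chi)=u_t(\chi')$ on $\{\chi=\chi'\}$.

We claim that $u_t$ is midpoint concave. Let $t<s\le T$, and let $X^1,X^2\in\cM_b$ with $X^i_t=\chi_i$. Take an $\F_s$-measurable variable $\vartheta$, uniform on $(0,1)$ and independent of $\F_t$. The map $a\mapsto\E[1_{\{\vartheta\le a\}}(X^1_T-X^2_T)|\F_t]$ has a Lipschitz version on $[0,1]$, which runs from $0$ to $\chi_1-\chi_2$. Let $a^*$ be the first point where it equals $(\chi_1-\chi_2)/2$, and put $\Gamma=\{\vartheta\le a^*\}\in\F_s$. The martingales with terminal values
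\[
1_\Gamma X^1_T+1_{\Gamma^c}X^2_T\qquad\text{and}\qquad1_{\Gamma^c}X^1_T+1_\Gamma X^2_T
\]
both equal $(\chi_1+\chi_2)/2$ at time $t$. After time $s$, one of them is $X^1$ and the other is $X^2$. Hence
\[
2u_t\Big(\frac{\chi_1+\chi_2}2\Big)\ge\sum_{i=1,2}\E[J^\tau_T(X^i)-J^\tau_s(X^i)|\F_t].
\]
Letting $s\downarrow t$ and taking suprema proves the claim.

If $|\chi|,|\chi'|\le b-1$ and $|\chi-\chi'|\le2^{-n}$, then $\chi=(1-2^{-n})\chi'+2^{-n}\chi''$ with $|\chi''|\le b$. So $u_t(\chi)\ge u_t(\chi')-2^{-n}M$. It follows that the restriction of $u_t$ to dyadic constants extends a.s.\ to a concave $M$-Lipschitz function $v_t$ on $[-r-2,r+2]$. Approximating $\chi$ by simple dyadic variables gives $u_t(\chi)=v_t(\chi)$ for $|\chi|\le r+2$.

Let $X\in\cM_{r+2}$ and $s<t$. Every $X'\in\cM_b$ with $X'_t=X_t$ coincides with $X$ on $[0,t]$. By directedness,
\[
v_s(X_s)\ge\E[J^\tau_t(X)-J^\tau_s(X)+v_t(X_t)\,|\,\F_s].
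\]
In particular each $v_\cdot(x)$ is a bounded supermartingale. So, a.s., $v$ has right and left limits along rational times, uniformly in $x$ by the Lipschitz bound. Put $\phi_T=0$ and, for $t<T$, $\phi_t=-\lim v_q$ as rational $q$ decreases strictly to $t$. The submartingale property follows by dominated convergence.
\end{proof}

We next cut off the small slopes of $\phi$. For $p\in\R$ and $|x|\le r+1$, let
\[
\phi^p_t(x)=\min_{x\le x'\le r+1}\big(\phi_t(x')-px'\big).
\]
This is a convex field with $\partial\phi^p=(\partial\phi-p)^+$, and $\phi^p_t(x)=\phi_t(x)-px$ whenever $\partial\phi_t(x)>p$.

\begin{lemma}\label{cap}
For $X\in\cM_{r+1}$, the process $\phi^p_t(X_t)-\int_0^t1_{\{\partial\phi_s(X_s)>p\}}dJ^\tau_s(X)$ is a submartingale.
\end{lemma}

\begin{proof}
Let $s<t$, let $\chi\ge X_t$ be the least minimizer in the definition of $\phi^p_t(X_t)$, and put $X'=\E[\chi|\F_\cdot]$. Then $X_s\le X'_s\le r+1$, and Lemma \ref{bellman} gives
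\[
\E[\phi^p_t(X_t)|\F_s]=\E[\phi_t(X'_t)-pX'_t|\F_s]\ge\phi_s(X'_s)-pX'_s\ge\phi^p_s(X_s).
\]
Thus $\phi^p_t(X_t)$ is a bounded rcll submartingale. Let $Q^p$ be its increasing part, and let $Q$ be that of $\phi_t(X_t)-pX_t$, so that $dQ\ge dJ^\tau(X)$.

The two submartingales coincide on $\Theta=\{t<T:\partial\phi_t(X_t)>p\}$, so $dQ^p=dQ$ on the interior of $\Theta$. Now $\partial\phi_t(X_t)$ is a supremum of difference quotients which are right continuous in $t$. Therefore $\Theta$ contains a right neighbourhood of each of its points, and differs from its interior by a countable set. As $J^\tau(X)$ is continuous, $dQ^p\ge1_\Theta\,dJ^\tau(X)$.
\end{proof}

The convex change is
\[
\Psi_t(x)=4\int_{-\infty}^Me^{2(p+M)}\phi^p_t(x)\,dp,\qquad|x|\le r+1 .
\]
It is a convex field with $\partial\Psi=e^{2(\partial\phi+M)}\in[1,c]$, where $c=e^{4M}$. Integrating Lemma \ref{cap} in $p$ shows that
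\begin{equation}\label{sub}
\Psi_t(X_t)-2\int_0^t\partial\Psi_s(X_s)\,dJ^\tau_s(X)\quad\text{is a submartingale for every }X\in\cM_{r+1}.
\end{equation}
The following inequality takes the place of It\^o's formula.

\begin{proposition}\label{ito}
Let $X\in\cS$ and let $\sigma\le\sigma'\le\tau$ be stopping times. Assume that $|X|\le r$ on $[0,\sigma']$ and that $|V^X|_{\sigma'}$ is bounded. Then
\[
\E\big[\Psi_{\sigma'}(X_{\sigma'})-\Psi_\sigma(X_\sigma)\big]\ge\E\int_\sigma^{\sigma'}\partial\Psi_s(X_s)\big(2\,d\widetilde J_s(X)+dV^X_s\big).
\]
\end{proposition}

\begin{proof}
Write $V=V^X$. By Fubini's theorem, for a.e.\ $a\in(0,1/2)$ the function $\Psi_s$ is differentiable at $X_s-a$ for $d|V|\,dP$-a.e.\ $(s,\omega)$ with $s\le\sigma'$. Fix such an $a$. For $n\ge2$, divide $[\sigma,\sigma']$ by finitely many stopping times $\sigma_i$ between which $t+|V|_t$ increases by at most $1/n$. On $[\sigma_i,\sigma_{i+1}]$, the process $X_t-a-(V_t-V_{\sigma_i})$ coincides with the martingale $X^i\in\cM_{r+1}$ closed by its value at $\sigma_{i+1}$. Apply \eqref{sub} to $X^i$, use the convexity of $\Psi_{\sigma_{i+1}}$, and sum over $i$:
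\begin{multline*}
\E\big[\Psi_{\sigma'}(X_{\sigma'}-a)-\Psi_\sigma(X_\sigma-a)\big]\\
\ge\E\sum_i\Big[2\int_{\sigma_i}^{\sigma_{i+1}}\partial\Psi_s(X^i_s)\,dJ_s(X^i)+\partial\Psi_{\sigma_{i+1}}(X^i_{\sigma_{i+1}})(V_{\sigma_{i+1}}-V_{\sigma_i})\Big].
\end{multline*}
Let $n\to\infty$. On $[\sigma_i,\sigma_{i+1}]$ we have $Z^{X^i}=Z^X$ and $|X^i-(X-a)|\le1/n$. Fatou's lemma applies to the first sum, since $\partial\Psi_s$ and $1_{(L_s,U_s)}$ are lower semicontinuous. In the second sum, if $\sigma_i\le s<\sigma_{i+1}$, then $\Psi_{\sigma_{i+1}}\to\Psi_s$ uniformly. The slopes therefore converge to $\partial\Psi_s(X_s-a)$ at points of differentiability, and dominated convergence applies. So the left side is at least
\[
\E\int_\sigma^{\sigma'}\partial\Psi_s(X_s-a)\big(2\,dJ_s(X-a)+dV_s\big).
\]
Finally let $a\downarrow0$. Then $\partial\Psi_s(X_s-a)\to\partial\Psi_s(X_s)$ and $1_{\{L<X-a<U\}}\to1_{\{L<X\le U\}}$, and the same two convergence theorems conclude the proof.
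\end{proof}

\section{Existence of maximal and minimal solutions}

\subsection{A priori estimate and monotone limits}

This subsection again uses only (H.1). For a continuous adapted nondecreasing process $H\ge0$, let
\[
\cB_H=\{X\in\cS:\ |X_t|\le H_t\text{ for all }t,\quad dV^X+d\widetilde J(X)+dH\ge0\}.
\]

\begin{lemma}\label{apriori}
\begin{itemize}
\item[(i)] The family $\{|V^X|_T:X\in\cB_H\}$ is bounded in probability.
\item[(ii)] If $X^n\in\cB_H$ and a.s.\ $X^n_t\to X_t$ for all $t$, then a.s.\ $X$ has one-sided limits and $X_{t-}\le X_t\le X_{t+}$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\eps<1/2$ and choose an integer $r>H_0$ with $P(H_T\ge r)\le\eps$. Take $\tau,\Psi,c$ as above and put $\pi=\tau\wedge\inf\{t:H_t\ge r\}$, so that $P(\pi<T)\le2\eps$. For $X\in\cB_H$, set $Q=V^X+\widetilde J(X)+H$, and let $G(X)$ be the process $\Psi_t(X_t)+cH_t$ stopped at $\pi$. It is bounded uniformly in $X$. We have
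\[
\partial\Psi(X)\,(2\,d\widetilde J(X)+dV^X)\ge d\widetilde J(X)+dQ-c\,dH .
\]
Apply Proposition \ref{ito} up to the time at which $|V^X|$ reaches $m$, and let $m\to\infty$. This gives
\begin{equation}\label{G}
\E[G_{\sigma'}(X)-G_\sigma(X)]\ge\E\int_\sigma^{\sigma'}\big(d\widetilde J(X)+dQ\big)\ge0,\qquad\sigma\le\sigma'\le\pi .
\end{equation}
Since $d|V^X|\le dQ+d\widetilde J(X)+dH$, the expectation $\E|V^X|_\pi$ is bounded on $\cB_H$. This proves (i).

For (ii), \eqref{G} and bounded convergence show that $G(X)=\lim_nG(X^n)$ is a bounded optional strong submartingale. Such a process has one-sided limits and satisfies $G_t\le G_{t+}$ (Mertens; see \cite[Appendix I]{DM}). As $\Psi$ is rcll with slopes at least $1$, the process $X$ has one-sided limits on $[0,\pi]$, and $X_t\le X_{t+}$ for $t<\pi$.

Let $0<\sigma\le\pi$ be a stopping time, announced by $(\sigma_k)$. Since $X^n$ is continuous,
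\[
G_{\sigma_k}(X^n)\le\E[\Psi_{\sigma-}(X^n_\sigma)+cH_\sigma\,|\,\F_{\sigma_k}].
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $\Psi_{\sigma-}(X_{\sigma-})\le\Psi_{\sigma-}(X_\sigma)$, that is, $X_{\sigma-}\le X_\sigma$. By the section theorem, $X_{t-}\le X_t$ on $(0,\pi]$. As $\eps$ is arbitrary, (ii) follows.
\end{proof}

\begin{lemma}\label{conv}
Let $X^n\in\cS$ converge a.s.\ uniformly to $X$, with $|V^{X^n}|_T$ bounded in probability. Then $X\in\cS$. Along a subsequence, a.s., $V^{X^n}\to V^X$ uniformly, and $Z^{X^n}\to Z^X$ both in $L^2(0,T)$ and a.e.
\end{lemma}

\begin{proof}
Put $\Delta=X^n-X^m$ and $\sigma=\inf\{t:|\Delta_t|\ge\delta\text{ or }|V^\Delta|_t\ge k\}\wedge T$. It\^o's formula for $\Delta^2$ gives $\E\br\Delta_\sigma\le\delta^2+2\delta k$. Taking $k$ large, then $\delta$ small, then $n,m$ large, we see that $(Z^{X^n})$ is Cauchy in probability in $L^2(0,T)$. Hence the martingale parts, and then the $V^{X^n}$, converge uniformly in probability. Along an a.s.\ convergent subsequence, the variation of $\lim V^{X^n}$ is at most $\liminf_n|V^{X^n}|_T$, which is a.s.\ finite.
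\end{proof}

To apply these lemmas to reflected processes we use approximations of $L$ from above. Put
\[
\widehat L^j_t=j\int_{t-1/j}^tL_{s\vee0}\,ds,\qquad L^j_t=\widehat L^j_t+\sup_{s\le t}|\widehat L^j_s-L_s| .
\]
Then $L^j\in\cS$, $L^j\ge L$, and $L^j\to L$ uniformly. Let $\Lambda\in\cS$ satisfy $\Lambda\ge L$, and let $X$ be an $(\oF,R)$-subsolution. By Tanaka's formula,
\[
dV^{X\vee\Lambda}\ge1_{\{X>\Lambda\}}dV^X+1_{\{X\le\Lambda\}}dV^\Lambda\ge-d\widetilde J(X\vee\Lambda)-d|R|-d|V^\Lambda| .
\]
Therefore
\begin{equation}\label{cut}
X\vee\Lambda\in\cB_H,\qquad H_t=|R|_t+|V^\Lambda|_t+\sup_{s\le t}(|U_s|+|\Lambda_s|).
\end{equation}
Fix $R$, and let $\cY$ be the set of processes which are both $\oF$-subsolutions and $\uF$-supersolutions.

\begin{proposition}\label{mono}
Every monotone sequence $(Y^n)$ in $\cY$ converges uniformly to some $Y\in\cS(L,U)$, and the conclusions of Lemma \ref{conv} hold for it.
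\end{proposition}

\begin{proof}
Let $Y$ be the pointwise limit. By \eqref{cut}, Lemma \ref{apriori}(ii) applies to $Y\vee L^j$. Letting $j\to\infty$, we find that $Y$ has one-sided limits and $Y_{t-}\le Y_t\le Y_{t+}$. Symmetry gives the opposite inequalities. So $Y$ is continuous, and the convergence is uniform by Dini's theorem.

Take $S\in\cS(L,U)$. By \eqref{cut} and Lemma \ref{apriori}(i), $|V^{Y^n\vee S}|_T$ is bounded in probability. By symmetry, so is $|V^{Y^n\wedge S}|_T$. Since $Y^n=Y^n\vee S+Y^n\wedge S-S$, Lemma \ref{conv} applies.
\end{proof}

\subsection{Approximations}

Let $F$ be a driver such that
\begin{equation}\label{dom}
\uF\le F\le\oF\qquad\text{for }y\in[L_t,U_t].
\end{equation}

\begin{lemma}\label{transfer}
Under (H.1) and (H.2)(a), the limit of an increasing sequence of $F$-subsolutions in $\cY$ is an $F$-subsolution. Under (H.1) and (H.2)(b), the limit of a decreasing sequence of $F$-supersolutions in $\cY$ is an $F$-supersolution.
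\end{lemma}

\begin{proof}
By symmetry it suffices to treat $Y^n\uparrow Y$. Pass to the subsequence given by Proposition \ref{mono}, and define $W^k\in\cK$ by
\[
dW^k_t=\inf_{n\ge k}(\overline f-f)(t,Y^n_t,Z^{Y^n}_t)\,dt+\inf_{n\ge k}(\overline g-g)(t,Y^n_t)\,dA_t .
\]
For $n\ge k$, $Y^n$ is an $(\oF,R-W^k)$-subsolution. By (H.2)(a), so is $Y$. As $k\to\infty$, the measures $dW^k$ increase to $d(\oF-F)(Y)$. Hence $Y$ is an $(F,R)$-subsolution.
\end{proof}

\begin{proposition}\label{below}
Assume (H.1) and (H.2)(a). For every $m\ge0$, equation \eqref{eq} with driver $F^m=F\vee(-m)$ has a solution.
\end{proposition}

\begin{proof}
The drivers $F^m$ and $F^m\wedge n$ satisfy \eqref{dom}. By Theorem \ref{base} there is a solution $Y^1$ for $F^m\wedge1$. Given a solution $Y^n$ for $F^m\wedge n$, let $Y^{n+1}$ be a solution for $F^m\wedge(n+1)$ with barriers $(Y^n,U)$. Since $Y^n$ is a subsolution for this driver, Lemma \ref{comp} shows that $Y^{n+1}$ is also a solution with barriers $(L,U)$.

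Thus $(Y^n)$ is an increasing sequence of $F^m$-subsolutions in $\cY$. Its limit $Y$ satisfies $Y_T=\xi$ and is an $F^m$-subsolution by Lemma \ref{transfer}. On a compact interval $[s,t]\subset\{Y<U\}$ we have $Y^n<U$, and so
\[
V^{Y^n}_t-V^{Y^n}_s+\int_s^td(F^m\wedge n)(Y^n)+R_t-R_s\le0 .
\]
The integrands are at least $-m$. Proposition \ref{mono} and Fatou's lemma give $D^{F^m}_t(Y)\le D^{F^m}_s(Y)$. So $Y$ is also an $F^m$-supersolution.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Assume (H.1) and (H.2). For every driver $F$ satisfying \eqref{dom}, and all $R$ and $\xi$, equation \eqref{eq} has a minimal and a maximal solution. The minimal solution is the least supersolution with terminal value at least $\xi$. The maximal solution is the greatest subsolution with terminal value at most $\xi$.
\end{theorem}

\begin{proof}
By symmetry we need only construct the minimal solution. Let $\cU$ be the set of $F$-supersolutions $X$ with $X_T\ge\xi$. It contains a solution for $F\vee0$, and it is stable under minima by Lemma \ref{comp}.

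For $X\in\cU$ and $m\ge0$, Remark \ref{sym} and Proposition \ref{below} give a solution $\Pi_mX$ with driver $F^m$, terminal value $\xi$ and barriers $(L,X)$. It is an $F^m$-subsolution. As $F\le F^m$, it is an $F$-supersolution for the barriers $(L,X)$, and hence for $(L,U)$ by Lemma \ref{comp}. Thus
\[
\Pi_mX\le X,\qquad\Pi_mX\in\cU\cap\cY .
\]
Let $\lambda(X)=\E\int_0^T\arctan X_t\,dt$, and let $(X^n)$ be a minimizing sequence for $\lambda$ in $\cU$. Put $Y^1=\Pi_0X^1$ and $Y^{n+1}=\Pi_0(Y^n\wedge X^{n+1})$. By Proposition \ref{mono} and Lemma \ref{transfer}, $Y^n$ decreases to some $Y\in\cU$ with $Y_T=\xi$, and $Y$ minimizes $\lambda$. For $X\in\cU$ we have $X\wedge Y\in\cU$, so $\lambda(X\wedge Y)=\lambda(Y)$ and $X\ge Y$. Therefore $Y$ is the least element of $\cU$.

In particular $\Pi_mY=Y$, so $Y$ is an $F^m$-subsolution for every $m$. By (H.1) and dominated convergence, it is an $F$-subsolution. Hence $Y$ is a solution. It is minimal because every solution belongs to $\cU$.
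\end{proof}

\begin{theorem}\label{iff}
For drivers $\uF\le0\le\oF$, the following statements are equivalent.
\begin{itemize}
\item[(i)] For every driver $F$ with $\uF\le F\le\oF$, all barriers, and all $R$ and $\xi$, equation \eqref{eq} has a maximal and a minimal solution.
\item[(ii)] For all barriers and all $R$ and $\xi$, the equation with driver $\oF$ has a maximal solution, and the equation with driver $\uF$ has a minimal solution.
\item[(iii)] Conditions (C.1) and (C.2) hold.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Below we write $D=D^{\oF,R}$.

Assume (ii). For $X\in\cS$, a solution with barriers $L=U=X$ must be $X$, which gives (C.1). Next let $X^n\uparrow X\in\cS$, with $dD(X^n)\ge0$. Let $Y$ be the maximal solution with driver $\oF$, terminal value $X_T$ and barriers $(X^1-1,X)$. By Lemma \ref{comp}, a solution with barriers $(X^n,X)$ also solves this equation. Hence $X^n\le Y\le X$ for all $n$, and $Y=X$. Since $X$ never meets the lower barrier, $dD(X)\ge0$. With symmetry, this proves (C.2).

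Assume (iii) and fix barriers $L,U$. Then (H.1) holds. By Theorem \ref{main} and symmetry, it remains to check (H.2)(a). Let $X^n\uparrow X\in\cS$, where the $X^n$ are $(\oF,R)$-subsolutions. For $n\ge k$, inequality \eqref{touch} gives
\[
dD(X^n\vee L^j)\ge1_{\{X^n>L^j\}}dD(X^n)+1_{\{X^n\le L^j\}}dD(L^j)\ge-1_{\{X^k\le L^j\}}\,d|D(L^j)| .
\]
Apply (C.2) with $R$ replaced by $R+\int1_{\{X^k\le L^j\}}d|D(L^j)|$. The same lower bound then holds for $dD(X\vee L^j)$. So $dD(X)\ge0$ on the open set $\{X^k>L^j\}$. The union of these sets over $k$ and $j$ is $\{X>L\}$.
\end{proof}

\begin{remark}
Like \eqref{sq}, Theorem \ref{iff} concerns all the drivers within given bounds. For a single driver $F$ one may take $\oF=F\vee0$ and $\uF=F\wedge0$. Then (C.1) is necessary for solvability with all data. We have proved that (C.2) is necessary for extremal solutions when $F$ has constant sign, and we do not claim this for every $F$ which changes sign. The necessity proofs use barriers which may touch, as is allowed in \cite{EH}.
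\end{remark}

\section{Explicit conditions on the driver}

\subsection{Drivers with countably many singular times}

Given $\omega$, call a time $t$ \emph{regular} if it lies in an interval $O$, open in $[0,T]$, on which
\[
(\overline f-\underline f)(s,y,z)\le\eta_s+\psi(y)|z|^2,\qquad(\overline g-\underline g)(s,y)\le\beta_s,\qquad s\in O,\ y\in[L_s,U_s],\ z\in\R^d .
\]
Here $\eta\in L^1(O,ds)$, $\beta\in L^1(O,dA)$ and $\psi\in L^1_{loc}(\R)$ are Borel functions with values in $[0,\infty]$, and $\infty\cdot0=0$. They may depend on $t$ and $\omega$ in any way; no adaptedness is required.

\begin{theorem}\label{reg}
\begin{itemize}
\item[(i)] If (H.1) holds and a.s.\ all but countably many times in $\{L<U\}$ are regular, then (H.2) holds.
\item[(ii)] If a.s.\ every time in $[0,T]$ is regular, then both (H.1) and (H.2) hold.
\end{itemize}
In both cases the conclusion of Theorem \ref{main} follows.
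\end{theorem}

\begin{proof}
(i) By symmetry we prove only (H.2)(a). Let $X^n\uparrow X\in\cS$, where the $X^n$ are $(\oF,R)$-subsolutions. The convergence is uniform by Dini's theorem. Fix $j$. By \eqref{cut} and Lemma \ref{apriori}, Lemma \ref{conv} applies to $X^n\vee L^j$, and we pass to its subsequence.

The inequality of Barlow and Yor \cite{BY1,BY2} states that, for $W\in\cS$,
\[
\E\sup_y\ell^y_T(W)\le c_0\,\E\big[|V^W|_T+\br W_T^{1/2}\big]
\]
with a universal constant $c_0$. After stopping, it shows that $\sup_y\ell^y_T(X^n\vee L^j)$ is bounded in probability. Its lower limit in $n$ is therefore a.s.\ finite. Fix $\omega$ outside a null set, and pass to a further subsequence along which it is at most some $N<\infty$.

Let $[s,t]\subset O\cap\{X>L^j\}$, with $O$ as above. For large $n$ we have $X^n\vee L^j=X^n$ on $[s,t]$. On this interval, for every $k$,
\[
0\le\overline f(\cdot,X^n,Z^{X^n})\le\eta+k|Z^{X^n}|^2+(\psi1_{\{\psi>k\}})(X^n)|Z^{X^n}|^2 .
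\]
The sequence $|Z^{X^n}|^2$ converges in $L^1(s,t)$. By the occupation formula, the integral of the last term is at most $N\int_{\min L}^{\max U}\psi1_{\{\psi>k\}}dy$, which tends to $0$ as $k\to\infty$. So the functions $\overline f(\cdot,X^n,Z^{X^n})$ are uniformly integrable on $[s,t]$. The functions $\overline g(\cdot,X^n)$ are dominated by $\beta$. Hence the increments of $D^{\oF,R}(X^n)$ on $[s,t]$ converge to that of $D^{\oF,R}(X)$, which is therefore nonnegative.

It follows that $dD^{\oF,R}(X)\ge0$ near each regular time in $\{X>L\}$. This measure has no atoms and $\{X>L\}\subset\{L<U\}$, so $X$ is a subsolution.

(ii) Cover $[0,T]$ by finitely many intervals $O$. For $X\in\cS$, the function $y\mapsto\ell^y_T(X)$ is a.s.\ bounded with compact support. The occupation formula gives (H.1), and (i) applies.
\end{proof}

Under \eqref{sq}, take $\oF=-\uF=(|f|,|g|)$. Every time is regular, with $\psi=2\sup_t|C_t|$. So Theorem \ref{reg}(ii) contains \cite[Theorem 3.2]{EH}. In the next example part (i) is needed.

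\begin{example}
Let $\delta_t=(T-t)^\gamma$ with any $\gamma>0$. Suppose that $g=0$ and that, for $t<T$,
\[
|f(t,y,z)|\le\eta_t+\frac{\kappa\,\delta_t^2}{(\delta_t^2+y^2)^{3/2}}\,|z|^2 ,
\]
where $\eta$ has integrable paths and $\kappa$ is any positive constant. Apply It\^o's formula to $(\delta_t^2+X_t^2)^{1/2}$. The second order term is $\frac12\int\delta^2(\delta^2+X^2)^{-3/2}|Z^X|^2dt$, and all the other terms converge as $t\uparrow T$. So (H.1) holds. Every $t<T$ is regular, and therefore maximal and minimal solutions exist for all barriers, $R$ and $\xi$. The supremum in $y$ of the quadratic coefficient is $\kappa(T-t)^{-\gamma}$. Its supremum in $t$ is of order $1/|y|$ near $y=0$, which is not integrable.
\end{example}

\subsection{Two exact criteria}

In this subsection $g=0$. We say that $f$ is \emph{always solvable} if \eqref{eq} has a solution for all barriers and all $R$ and $\xi$. Taking $L=U=X$, we then get $\int_0^T|f(t,X_t,Z^X_t)|dt<\infty$ for every $X\in\cS$. So Lemmas \ref{baire} and \ref{bmo} apply with $I=(|f|,0)$ and $U=-L=b+1$. In that case $J(X)=\int|f(t,X_t,Z^X_t)|dt$ for $X\in\cM_b$.

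\begin{corollary}\label{auto}
A continuous function $f=f(y,z)$ is always solvable if and only if
\[
\psi_f(y)=\sup_{z\in\R^d}\frac{|f(y,z)|}{1+|z|^2}
\]
is locally integrable on $\R$. In that case maximal and minimal solutions exist.
\end{corollary}

\begin{proof}
We have $|f(y,z)|\le\sup_{|z'|\le1}|f(y,z')|+2\psi_f(y)|z|^2$. So Theorem \ref{reg}(ii) gives sufficiency.

Suppose that $f$ is always solvable and $\psi_f\notin L^1_{loc}$. Since $f$ is locally bounded, there are a half-space $\Sigma=\{\pm z_i\ge1\}$ and a point $y_0$ such that $\sup_{z\in\Sigma}|f(y,z)|/|z|^2$ is integrable on no neighbourhood of $y_0$. For each $n$ there is then a bounded Lipschitz map $\zeta_n:\R\to\Sigma$ with
\[
\int_{|y-y_0|\le1/n}\frac{|f(y,\zeta_n(y))|}{|\zeta_n(y)|^2}\,dy>n .
\]
Indeed, monotone convergence gives a Borel map with finitely many values and this property. It can be mollified, by the convexity of $\Sigma$ and Fatou's lemma.

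Let $X^n$ solve $dX=\zeta_n(X)dB$ with $X_0=y_0$, stopped on leaving $(y_0-1,y_0+1)$. Write $X^n=y_0+W_{\br{X^n}}$, with $W$ a Brownian motion on an extension of the space, and let $\theta$ be the exit time of $W$ from $(-1,1)$. Since $|\zeta_n|\ge1$, we have $\br{X^n}_T\ge T\wedge\theta$. By the occupation formula,
\[
J_T(X^n)\ge n\min_{|x|\le1/n}\ell^x_{T\wedge\theta}(W).
\]
This local time is continuous in $x$ and positive at $0$, and its law does not depend on $n$. So $J_T(X^n)\to\infty$ in probability, which contradicts Lemma \ref{baire} with $b=|y_0|+1$.
\end{proof}

\begin{example}
Let $(q_k)$ enumerate the rationals. The continuous function
\[
h(y,z)=|z|^2\sum_{k\ge1}2^{-k}\min\big(e^{|z|},|y-q_k|^{-1/2}\big)
\]
grows exponentially in $z$ at every rational $y$, and yet $\psi_h\in L^1_{loc}$. By Theorem \ref{reg}(ii), every driver with $|f|\le\eta_t+h$, where $\eta$ has integrable paths, has maximal and minimal solutions for all data.
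\end{example}

\begin{corollary}\label{yfree}
A driver $f=f(t,\omega,z)$ is always solvable if and only if, for a.e.\ $\omega$, there is $C<\infty$ such that
\[
\int_0^T\sup_{z\in\R^d}\big(|f(t,\omega,z)|-C|z|^2\big)\,dt<\infty .
\]
In that case maximal and minimal solutions exist.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{reg}(ii). For necessity, take $\tau$ and $M$ from Lemma \ref{bmo} with $b=1$. Let $Z$ be bounded and progressively measurable, and put $W=\int ZdB$. Set $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t\ge\sigma_i:|W_t-W_{\sigma_i}|=1\}\wedge T$. Applying the lemma to each $\int1_{(\sigma_i,\sigma_{i+1}]}dW\in\cM_1$, we obtain
\[
\E\int_0^\tau|f(t,Z_t)|\,dt\le M\sum_{i\ge0}P(\sigma_i<\tau)\le M\Big(1+\E\int_0^\tau|Z_t|^2dt\Big).
\]
Let $Z_t$ maximize $|f(t,z)|-M|z|^2$ over the first $n$ terms of a dense sequence in $\R^d$ which starts with $0$. Monotone convergence gives $\E\int_0^\tau\sup_z(|f(t,z)|-M|z|^2)dt\le M$. So the condition holds a.s.\ on $\{\tau=T\}$, whose probability is arbitrarily close to $1$.
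\end{proof}

\appendix
\section{Comparison lemma}

The following standard consequence of Tanaka's formula is used in a similar way in \cite{EH2,BEO}. We fix $F$ and $R$, write $D=D^{F,R}$, and assume that $F$ is integrable along the processes considered.

\begin{lemma}\label{comp}
If $X,X'\in\cS$ and $X\le X'$, then
\begin{equation}\label{touch}
1_{\{X=X'\}}dD(X)\le1_{\{X=X'\}}dD(X').
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] the minimum of two supersolutions is a supersolution;
\item[(ii)] if $X$ is a supersolution for $(L,U)$, every supersolution for $(L,X)$ is one for $(L,U)$;
\item[(iii)] if $X$ is a subsolution for $(L,U)$, every subsolution for $(X,U)$ is one for $(L,U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta=X'-X\ge0$. By the occupation formula, $Z^\Delta=0$ a.e.\ on $\{\Delta=0\}$, so $dF(X)=dF(X')$ on this set. Tanaka's formula for $\Delta^+=\Delta$ gives $1_{\{\Delta=0\}}dV^\Delta=\frac12d\ell^0(\Delta)\ge0$. This proves \eqref{touch}.

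For (i), compare the minimum with each of the two supersolutions on the set where they agree. For (ii), let $Y$ be a supersolution for $(L,X)$. Then $dD(Y)\le0$ on $\{Y<X\}$, and $dD(Y)\le dD(X)\le0$ on $\{Y=X<U\}$. Statement (iii) is symmetric.
\end{proof}

\section{Condition (C.1) alone does not give existence}

\begin{proposition}\label{counter}
There is a deterministic function $f(t,y)\ge-1$, smooth in $y$, with the following two properties. For every $X\in\cS$, $\int_0^T|f(t,X_t)|dt<\infty$ a.s. Equation \eqref{eq} has no solution for $g=0$, $R=0$, $\xi=0$, $L=-1$ and $U=1$.
\end{proposition}

\begin{proof}
Let $\varphi:\R\to[0,1]$ be smooth, supported in $(-4/3,-2/3)$ and equal to $1$ on $[-5/4,-3/4]$. The functions $\varphi_k(y)=\varphi(2^ky)$, $k\ge1$, have disjoint supports. Divide $[0,T]$ into equal intervals of length at most $8^{-k}$. Let $a_k=2^k$ on the first fraction $2^{-k}$ of each interval, and $a_k=0$ elsewhere. By the Borel--Cantelli lemma, the set of $t$ at which infinitely many $a_k(t)$ are nonzero is null, and we redefine every $a_k$ to be $0$ there. Put
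\[
f(t,y)=\sum_{k\ge1}a_k(t)\varphi_k(y)-1,\qquad b_k(t)=\int_t^T(a_k(s)-1)\,ds .
\]
For each $t$ the sum is finite, and $|b_k|\le8^{-k}$.

Let $X\in\cS$ and $\sigma=\inf\{t:|V^X|_t+\br X_t\ge n\}\wedge T$. Integration by parts and It\^o's formula give
\[
\E\int_0^\sigma\varphi_k(X_t)(a_k(t)-1)\,dt\le2\cdot8^{-k}+\E\int_0^\sigma b_k\,d\varphi_k(X)\le8^{-k}(2+c_\varphi4^kn),
\]
where $c_\varphi$ depends only on $\varphi$. This is summable in $k$, and $\sum_k\varphi_k\le1$. Hence $\int_0^\sigma|f(t,X_t)|dt<\infty$ a.s. Letting $n\to\infty$ proves the first property.

Suppose that $Y$ is a solution. The function $x^k_t=-2^{-k}+b_k(t)$ stays in $\{\varphi_k=1\}$. So $dx^k_t=-f(t,x^k_t)dt$, and $x^k_T<Y_T$. On $\{y\le-\frac342^{-k}\}$, the function $f$ is Lipschitz in $y$ with some constant $c_k$. Moreover $dK^-=0$ on $\{Y<x^k\}$. By Tanaka's formula, $e^{c_kt}(x^k_t-Y_t)^+$ is a bounded nonnegative submartingale which vanishes at $T$. Thus $Y\ge x^k$ for every $k$, and so $Y\ge0$.

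It follows that $f(t,Y_t)=-1$ and $K^+=0$. Then $Y_t-t$ is a bounded submartingale, which gives $Y_0\le-T$. This contradicts $Y\ge0$.
\end{proof}

\end{document}
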